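\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hmr}{\textbf{HMR}}
\newcommand{\Ax}{\mathcal{A}^{\Diamond}_{\textnormal{Riesz}}}
\newcommand{\sem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\sep}{\mid\ }
\newcommand{\EXP}{\textnormal{\textsc{ExpTime}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Pb}{\mathsf{P}}

\begin{document}

\title{The Complexity of Modal Riesz Spaces}
\author{Claude}
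\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equational theory of modal Riesz spaces is \EXP-complete. An equation of length $n$ with rational scalars can be decided in time $2^{O(n)}$. This is optimal up to the constant in the exponent, even for equations with no variables and no scalars other than $-1$. The decision procedure of Lucas and Mio was non-elementary. We also answer their open question on the hypersequent calculus \hmr: the T rule can be eliminated, together with the CAN rule, whenever the end hypersequent has rational scalars. As an application, satisfiability in the \L{}ukasiewicz logic of ``probably'', previously known to be in \textsc{ExpSpace}, is \EXP-complete. Finally, we show that the quasi-equational theory of modal Riesz spaces is undecidable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A modal Riesz space is a real vector lattice with a distinguished element $1$ and a linear operator $\Diamond$ such that
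\[
0\leq 1,\qquad\qquad 0\leq x\ \Longrightarrow\ 0\leq\Diamond x,\qquad\qquad \Diamond 1\leq 1 .
\]
The motivating example is the space of bounded functions on the states of a Markov chain, where $\Diamond f$ is the expected value of $f$ after one transition. Mio, Furber and Mardare~\cite{MFM17,FMM20} introduced these structures as the algebraic semantics of the \emph{Riesz modal logic}, whose formulas are the terms without variables. This logic is the basis of expressive probabilistic $\mu$-calculi.

Lucas and Mio~\cite{LM22}, building on~\cite{MOG05,LM19}, designed a hypersequent calculus \hmr\ for modal Riesz spaces. They showed that its cut-like rule CAN is eliminable and deduced that the equational theory is decidable. Their algorithm produces a first order formula over the reals, whose size they show to be non-elementary. They also asked whether the remaining non-analytic rule T can be eliminated when all scalars are rational. In this work we determine the complexity of the theory and answer that question.

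\subsection*{First Contribution: Rational T-elimination}
We evaluate terms on finite forests, reading $\Diamond$ as the sum over the children of a node. Two siblings at which every $\sqcup$ and $\sqcap$ selects the same argument can be added together. It follows that the values of a tuple of terms form a polyhedral cone, described by a single linear system of exponential size. Linear programming duality then supplies the multipliers needed in a derivation, and for rational hypersequents these can be taken to be natural numbers. This gives a positive answer to the open problem of~\cite{LM22} (Theorem~\ref{thm:complete}), as well as countermodels of exponential size (Theorem~\ref{thm:small}).

\subsection*{Second Contribution: The Exact Complexity}
Our main result is that the equational theory of modal Riesz spaces is \EXP-complete. The linear system decides an equation of length $n$ with $\ell$ lattice connectives in time $2^{O(\ell)}n^{O(1)}$ (Theorem~\ref{thm:upper}). Conversely, every problem decidable in time $2^{O(n)}$ reduces to the theory with only a linear increase in length, using no variables and no scalars other than $-1$ (Theorem~\ref{thm:lower}). So the bound $2^{O(n)}$ is unconditionally optimal, already for the Riesz modal logic.

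The obstacle to a lower bound is that $\Diamond$ sees only averages, so that a condition imposed on the successors of a state is felt only through its convex hull. We therefore simulate a Turing machine by iterating a convex monotone map. We never assert the value of the iterate. Instead we carry along an upper bound and a dual certificate for a lower bound, both of which obey convex conditions.

\subsection*{Third Contribution: Two Related Decision Problems}
Both bounds transfer to the \L{}ukasiewicz modal logic with the expectation modality ``probably'', whose satisfiability problem is therefore \EXP-complete (Theorem~\ref{thm:probably}). We also show that decidability does not extend from equations to quasi-equations (Theorem~\ref{thm:horn}), although it does for Riesz spaces without $\Diamond$.

\medskip
\emph{Earlier Work.} Apart from~\cite{LM22}, the closest result is due to Schr\"oder and Pattinson~\cite{SP11}, who placed strict satisfiability for the logic of ``probably'' in \textsc{ExpSpace}. Gebhart, Schr\"oder and Wild~\cite{GSW} report that this remains the best upper bound and that no tight lower bound is known. Completeness of the Riesz modal logic for Markov chains on compact Hausdorff spaces is established in~\cite{FMM20,LM21}. Undecidability is known for the relational \L{}ukasiewicz description logic with global assumptions~\cite{CS13} and for probabilistic CTL~\cite{CK25}.

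Several of our tools are borrowed. The linear system is an iterated form of Balas's description of the convex hull of a union of polyhedra~\cite{Bal85}. Linear duality is used for the completeness of a hypersequent calculus in~\cite{MOG05}, and our derivations of basic hypersequents have the shape found in~\cite{LM22}. The simulation of Turing machines by piecewise affine maps is classical~\cite{KCG94}. Balaji, Kiefer, Novotn\'y, P\'erez and Shirmohammadi~\cite{BKNPS19} proved that value iteration in Markov decision processes is \EXP-complete. Our Lemma~\ref{lem:machine} is a version of their hardness result in fixed dimension, and it removes subtraction by an offset coordinate as they do. Doubling the length of a computation through a midpoint goes back to Savitch~\cite{Sav70}.

\subsection*{Organisation of this work}
\begin{description}
\item[Section~\ref{sec:background} - Technical Background] definitions, notation and results from the literature.
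\item[Section~\ref{sec:forests} - Forest Semantics for Modal Riesz Spaces] the linear system, T-elimination and small models.
\item[Section~\ref{sec:complexity} - Decision Problems for Modal Riesz Spaces] the upper and lower bounds, and the two related problems.
\item[Section~\ref{sec:conclusions} - Conclusions] closing remarks.
\end{description}
The rules of \hmr\ are listed in Appendix~\ref{app:hmr}.

\section{Technical Background}\label{sec:background}

\subsection{Modal Riesz Spaces}
A \emph{Riesz space} is a real vector space with a lattice order that is preserved by translations and by multiplication with positive scalars. A \emph{modal Riesz space} has in addition an element $1\geq0$ and a linear, order preserving operator $\Diamond$ with $\Diamond1\leq1$. These structures form a variety, whose axioms we denote by $\Ax$. \emph{Terms} are given by
\[
A,B::= x\mid 0\mid 1\mid A+B\mid rA\mid A\sqcup B\mid A\sqcap B\mid \Diamond A\qquad(r\in\R).
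\]
By Birkhoff's theorem, $\Ax\vdash A\geq0$ if and only if $A\geq0$ holds in every modal Riesz space. The inequality $A\geq 0$ is the equation $A\sqcap0=0$, and $A=B$ amounts to $A-B\geq0$ and $B-A\geq0$. It is therefore enough to study inequalities $A\geq0$.

We put $-A=(-1)A$ and $|A|=A\sqcup(-A)$. Operations on tuples of terms act componentwise, and $\norm{(A_1,\dots,A_k)}$ abbreviates $|A_1|+\dots+|A_k|$. On real vectors, $\norm{\cdot}$ is accordingly the $\ell_1$ norm.

A term is \emph{closed} if it has no variables, \emph{rational} if its scalars are rational, and \emph{scalar-free} if it has no scalar other than $-1$. Its \emph{modal depth} is the maximal nesting of $\Diamond$. The \emph{length} of a rational term is its length as a string, with scalars written in binary.

A \emph{Markov chain} is a set $S$ with a map $P:S\times S\to[0,1]$ such that $\sum_tP(s,t)\leq1$ for all $s$. It is \emph{stochastic} if all these sums equal $1$. The bounded functions $S\to\R$ form a modal Riesz space, with the constant function $1$ and $(\Diamond f)(s)=\sum_tP(s,t)f(t)$.

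A \emph{quasi-equation} is an implication from finitely many equations to an equation. A quasi-equation without $1$ and $\Diamond$ that holds in $\R$ holds in every Riesz space~\cite{LvA07}.

\subsection{The Hypersequent Calculus \hmr}
The calculus works with terms in negation normal form. These are built from $x$, $\overline x$, $0$, $1$, $\overline1$ by $+,\sqcup,\sqcap,\Diamond$ and strictly positive scalars, where $\overline x=-x$ and $\overline1=-1$. A \emph{sequent} $\vdash\Gamma$ consists of a finite multiset $\Gamma$ of weighted terms $r.A$ with $r>0$. A \emph{hypersequent} is a non-empty finite multiset of sequents. Their interpretations are
\begin{align*}
\sem{\vdash r_1.A_1,\dots,r_k.A_k}&=r_1A_1+\dots+r_kA_k,\\
\sem{\vdash\Gamma_1\sep\dots\sep\vdash\Gamma_m}&=\sem{\vdash\Gamma_1}\sqcup\dots\sqcup\sem{\vdash\Gamma_m}.
\end{align*}
A hypersequent is \emph{rational} if its weights and scalars are rational. It is \emph{basic} if each of its terms has one of the forms $x,\overline x,1,\overline1,\Diamond A$. The only result of~\cite{LM22} on which our proofs depend is the following.

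\begin{thm}[Soundness~\cite{LM22}]\label{thm:sound}
If $G$ is derivable in \hmr, then $\Ax\vdash\sem G\geq0$.
\end{thm}

\subsection{Linear Inequalities}
A cone is \emph{finitely generated} if it consists of the non-negative combinations of finitely many vectors. We use three standard facts (see~\cite{Sch86}).
\begin{itemize}
\item[(L1)] (Minkowski--Weyl) The solutions of a finite homogeneous system of linear equations and non-strict inequalities form a finitely generated cone. If the system is rational, the generators can be chosen rational.
\item[(L2)] (Ville) Let $Q\subseteq\R^m$ be a finitely generated cone containing no vector whose coordinates are all strictly negative. Then there is a non-zero $t\in\R^m_{\geq0}$ with $t\cdot q\geq0$ for all $q\in Q$. If the generators are rational, $t$ can be chosen in $\mathbb N^m$.
\item[(L3)] (Khachiyan) Solvability of a finite rational system of strict and non-strict linear inequalities is decidable in polynomial time.
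\end{itemize}

\section{Forest Semantics for Modal Riesz Spaces}\label{sec:forests}

In a Markov chain, transition probabilities are multiplied with values. The following semantics absorbs the probabilities into the values, so that no products remain.

\begin{defi}[Forest]
A \emph{forest} $F$ is a finite, possibly empty, disjoint union of finite rooted trees. Each node $s$ carries a real value $x(s)$ for every variable $x$, and a real \emph{weight} $u(s)$ such that
\[
u(s)\geq\sum_{s\to t}u(t).
\]
Here $s\to t$ means that $t$ is a child of $s$. The value $A(s)$ of a term is computed pointwise for $0,+,r,\sqcup,\sqcap$, and by
\[
1(s)=u(s),\qquad\qquad(\Diamond A)(s)=\sum_{s\to t}A(t).
\]
We write $A(F)$ for the sum of $A(s)$ over the roots $s$ of $F$. A term is \emph{valid} if its value is non-negative at every node of every forest. A hypersequent $G$ is valid if $\sem G$ is.
\end{defi}

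Weights are non-negative, by induction from the leaves. So the real functions on the nodes form a modal Riesz space, and $\Ax\vdash A\geq0$ implies that $A$ is valid. The value $A(s)$ depends only on the subtree rooted at $s$. Hence $A$ is valid if and only if $A(F)\geq0$ for all $F$.

\subsection{Main results regarding forests}

\begin{thm}[Completeness and rational T-elimination]\label{thm:complete}
For every hypersequent $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is derivable in \hmr;
\item $\Ax\vdash\sem G\geq0$;
\item $G$ is valid;
\item $G$ has a derivation without the rules CAN and M.
\end{enumerate}
If $G$ is rational, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item $G$ has a derivation without the rules CAN, M and T.
\end{enumerate}
\end{thm}

The equivalence of (1), (2) and (4) is due to Lucas and Mio, and (5) answers their question. They showed that CAN and T cannot in general both be eliminated for irrational weights. Every term is provably equal to one in negation normal form, so the theorem also gives, for all terms $A$,
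\begin{equation}\label{eq:valid}
\Ax\vdash A\geq0\quad\Longleftrightarrow\quad A\text{ is valid}.
\end{equation}

\begin{thm}[Small models]\label{thm:small}
Let $A$ be a term of modal depth $d$ with $\ell$ occurrences of lattice connectives. If $\Ax\nvdash A\geq0$, then $A$ takes a negative value, for some interpretation of its variables, in a Markov chain with at most $(d+1)2^\ell$ states.
\end{thm}

\subsection{Some technical lemmas}
Fix a tuple $\vec B=(B_1,\dots,B_m)$ of terms, of maximal modal depth $d$ and with $\ell$ occurrences of lattice connectives in total. An \emph{occurrence} is a subterm of some $B_i$ together with its position. Its \emph{level} is the number of symbols $\Diamond$ in whose scope it lies. A \emph{$j$-pattern} selects one of the two arguments in every occurrence of level $j$ of the form $C_1\sqcup C_2$ or $C_1\sqcap C_2$.

Let $S$ be the set of sequences $(\sigma_0,\dots,\sigma_j)$, where $0\leq j\leq d$ and each $\sigma_i$ is an $i$-pattern. Such a sequence has \emph{depth} $j$. Its children are its extensions by one pattern, and the roots are the sequences of depth $0$. There are at most $2^\ell$ sequences of each depth, so $|S|\leq(d+1)2^\ell$.

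\begin{defi}[The system $\mathcal L(\vec B)$]
For each $s=(\sigma_0,\dots,\sigma_j)\in S$ there is an unknown $u_s$, an unknown $v_{s,x}$ for each variable $x$ of $\vec B$, and an unknown $\xi_{s,C}$ for each occurrence $C$ of level $j$. The constraints at $s$ are $u_s\geq\sum_{s\to t}u_t$ and, for the occurrences of level $j$,
\begin{gather*}
\xi_{s,x}=v_{s,x},\qquad \xi_{s,0}=0,\qquad \xi_{s,1}=u_s,\\
\xi_{s,C+D}=\xi_{s,C}+\xi_{s,D},\qquad \xi_{s,rC}=r\,\xi_{s,C},\qquad \xi_{s,\Diamond C}=\sum_{s\to t}\xi_{t,C},\\
\xi_{s,C_1\sqcup C_2}=\xi_{s,C_i}\geq\xi_{s,C_{3-i}},\qquad
\xi_{s,C_1\sqcap C_2}=\xi_{s,C_i}\leq\xi_{s,C_{3-i}}.
\end{gather*}
In the last line, $C_i$ is the argument selected by $\sigma_j$.
\end{defi}

\begin{lem}\label{lem:system}
\leavevmode
\begin{enumerate}
\item Every solution of $\mathcal L(\vec B)$ turns $S$ into a forest with $u(s)=u_s$ in which $C(s)=\xi_{s,C}$ whenever the level of $C$ is the depth of $s$.
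\item For every forest $F$ there is a solution with $\sum_\sigma\xi_{\sigma,B_i}=B_i(F)$ for all $i$, where $\sigma$ ranges over the roots of $S$. If $F$ has a single root $a$, then moreover some root $\sigma$ satisfies $u_\sigma=u(a)$ and $\xi_{\sigma,B_i}=B_i(a)$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), put $x(s)=v_{s,x}$, give all other variables the value $0$, and use induction on $C$.

For (2), label each node $a$ of $F$ of depth $j\leq d$ with a $j$-pattern that selects, in each lattice occurrence of level $j$, an argument attaining the maximum or minimum at $a$. Let $\tau(a)\in S$ be the sequence of labels on the path from the root to $a$. Define
\[
u_s=\sum_{\tau(a)=s}u(a),\qquad v_{s,x}=\sum_{\tau(a)=s}x(a),\qquad \xi_{s,C}=\sum_{\tau(a)=s}C(a).
\]
A constraint at $s$ that does not mention children is homogeneous and holds for the values at every $a\in\tau^{-1}(s)$. So it holds for their sums.

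If $s$ has depth less than $d$, the children of the nodes in $\tau^{-1}(s)$ are exactly the nodes in the sets $\tau^{-1}(t)$ with $s\to t$. The constraints for weights and for $\Diamond$ therefore also follow by summation. If $s$ has depth $d$, there is no occurrence $\Diamond C$ of level $d$, and the weight constraint is just $u_s\geq0$. The stated identities hold by definition, with $\sigma=\tau(a)$ in the case of a single root.
\end{proof}

\begin{cor}\label{cor:cone}
The set $K(\vec B)=\{(B_1(F),\dots,B_m(F))\mid F\text{ a forest}\}$ is a finitely generated cone. If the $B_i$ are rational, it has rational generators.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:system}, it is the image of the solution set of $\mathcal L(\vec B)$ under the linear map with coordinates $\sum_\sigma\xi_{\sigma,B_i}$. Apply (L1).
\end{proof}

\begin{lem}\label{lem:normalise}
Suppose that all weights of a forest are strictly positive. Put $P(s,t)=u(t)/u(s)$ if $s\to t$, and $P(s,t)=0$ otherwise. This defines a Markov chain. If each variable $x$ is interpreted in it by $s\mapsto x(s)/u(s)$, then each term $A$ is interpreted by $s\mapsto A(s)/u(s)$.
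\end{lem}
\begin{proof}
The condition on weights gives $\sum_tP(s,t)\leq1$. The map $f\mapsto f/u$ preserves the Riesz space operations and sends $u$ to the constant function $1$. It commutes with $\Diamond$, since $\sum_tP(s,t)f(t)/u(t)=\sum_{s\to t}f(t)/u(s)$.
\end{proof}

\subsection{Completeness and rational T-elimination -- Proof of Theorem~\ref{thm:complete}}
Each of (4) and (5) implies (1). Theorem~\ref{thm:sound} gives $(1)\Rightarrow(2)$, and we have already observed that $(2)\Rightarrow(3)$. Let $G$ be valid. By induction on the maximal modal depth of its terms, we construct a derivation without CAN and M, and also without T if $G$ is rational. Rules are read from conclusion to premises.

First apply the rules $0,+,\times,\sqcup,\sqcap$, to one weighted term at a time, for as long as possible. To see that this terminates, let the rank of a sequent be its number of occurrences of these five connectives outside the scope of $\Diamond$. In each premise, one sequent is replaced by at most two of smaller rank, so the sum of $3^{\mathrm{rank}}$ over all sequents decreases. At any node of any forest, the value of the conclusion is the minimum of the values of the premises. So the premises are valid. The rules preserve rationality and do not increase modal depth.

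We may therefore assume that $G$ is basic:
\[
G=\ \vdash\Gamma_1,\Diamond\Delta_1,\Theta_1\sep\dots\sep\vdash\Gamma_m,\Diamond\Delta_m,\Theta_m .
\]
Here $\Gamma_i$ consists of weighted copies of variables $x_1,\dots,x_k$ and their negations, and $\Theta_i$ consists of weighted copies of $1$ and $\overline1$. Let $a_i\in\R^k$ be the vector of coefficients of the linear form $\sem{\vdash\Gamma_i}$. Let $c_i$ be the total weight of $1$ in $\Theta_i$ minus that of $\overline1$. Put $B_i=\sem{\vdash\Delta_i,\Theta_i}$ and
\[
Q=\big\{(a_i\cdot v+c_iw+y_i)_{i=1}^m\ \big|\ v\in\R^k,\ w\geq0,\ y\in K(\vec B)\big\}.
\]
By Corollary~\ref{cor:cone}, $Q$ is a finitely generated cone, with rational generators if $G$ is rational.

Given $v$, $w$ and a forest $F$, add a new node whose children are the roots of $F$. Give it the weight $1(F)+w$ and the variable values $v$. The value of the $i$th sequent of $G$ at this node is $a_i\cdot v+c_iw+B_i(F)$. As $G$ is valid, every vector of $Q$ has a non-negative coordinate.

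By (L2) there is a non-zero $t\geq0$ with $t\cdot q\geq0$ on $Q$, and $t\in\mathbb N^m$ if $G$ is rational. Varying one of $v,w,y$ while the other two are zero gives
\begin{equation}\label{eq:multipliers}
\sum_it_ia_i=0,\qquad\sum_it_ic_i\geq0,\qquad\sum_it_iB_i\ \text{ is valid}.
\end{equation}

Use W to remove the sequents with $t_i=0$. If $G$ is rational, use C to make $t_i$ copies of the $i$th sequent. Otherwise use T to multiply it by $t_i$. Then use S to merge everything into one sequent $\vdash\Gamma,\Diamond\Delta,\Theta$. By the first part of~\eqref{eq:multipliers}, one application of ID for each variable removes $\Gamma$. The second part is the side condition of the rules $1$ and $\Diamond$ for $\Theta$.

If $\Delta$ is empty, the rule $1$ and the axiom INIT finish the derivation. Otherwise the rule $\Diamond$ leads to $\vdash\Delta,\Theta$. This sequent is valid by the third part of~\eqref{eq:multipliers}. It has smaller modal depth than $G$ and is rational if $G$ is, so the induction hypothesis applies.\qed

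\subsection{Small models -- Proof of Theorem~\ref{thm:small}}
By~\eqref{eq:valid} there is a forest $F$ with $A(F)<0$. By Lemma~\ref{lem:system} we may take its set of nodes to be $S$. Increase the weight of each node by $\varepsilon$ times the number of nodes in its subtree. For $\varepsilon>0$ this gives a forest with strictly positive weights. By continuity, $A$ is still negative at some root when $\varepsilon$ is small. Lemma~\ref{lem:normalise} gives the required Markov chain.\qed

\section{Decision Problems for Modal Riesz Spaces}\label{sec:complexity}

Inputs to algorithms are rational terms. Running times refer to deterministic multitape Turing machines, and hardness refers to polynomial time many-one reductions.

\subsection{Main results regarding complexity}

\begin{thm}[Upper bound]\label{thm:upper}
For a rational term $A$ of length $n$ with $\ell$ occurrences of lattice connectives, one can decide whether $\Ax\vdash A\geq0$ in time $2^{O(\ell)}n^{O(1)}$.
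\end{thm}

\begin{thm}[Lower bound]\label{thm:lower}
Let $L\subseteq\{1,2\}^*$ be decidable in time $2^{O(n)}$. From a word $w$ one can compute in polynomial time a closed scalar-free term $A_w$ of length $O(|w|+1)$ such that
\[
w\in L\quad\Longleftrightarrow\quad\Ax\vdash A_w\geq0 .
\]
\end{thm}

Together they give our main theorem.

\begin{thm}[Exact complexity]\label{thm:main}
The equational theory of modal Riesz spaces is \EXP-complete. It is decidable in time $2^{O(n)}$, and there is an $\varepsilon>0$ such that it is not decidable in time $O(2^{\varepsilon n})$. The same statements hold for equations between closed scalar-free terms.
\end{thm}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}, as $\ell\leq n$. By padding, every language in \EXP\ reduces to one decidable in time $2^{O(n)}$, so Theorem~\ref{thm:lower} gives hardness. By the time hierarchy theorem, some $L$ is decidable in time $2^{O(n)}$ but not in time $O(2^n)$. Choose $C$ such that its terms $A_w$ have length at most $C(|w|+1)$. Then $\varepsilon=1/(2C)$ is as required.
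\end{proof}

The formulas of the \emph{\L{}ukasiewicz logic of ``probably''} (see~\cite{SP11,GSW}), with rational constants, are
\[
\varphi,\psi::=x\mid c\mid\neg\varphi\mid\varphi\oplus\psi\mid\Pb\varphi\qquad(c\in[0,1]\cap\mathbb Q).
\]
They are interpreted as $[0,1]$-valued functions on a stochastic Markov chain, with $\neg\varphi=1-\varphi$, $\varphi\oplus\psi=\min(1,\varphi+\psi)$ and $(\Pb\varphi)(s)=\sum_tP(s,t)\varphi(t)$. An instance of the \emph{satisfiability problem} consists of formulas $\varphi_1,\dots,\varphi_m$ and intervals $I_1,\dots,I_m$ with rational endpoints, each endpoint open or closed. It asks whether $\varphi_i(s)\in I_i$ for all $i$, at some state $s$ of some interpretation.

\begin{thm}[The logic of ``probably'']\label{thm:probably}
This satisfiability problem is \EXP-complete. It is \EXP-hard already for a single condition $\varphi>0$, where $\varphi$ has no constant other than $0$.
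\end{thm}

\begin{thm}[Undecidability]\label{thm:horn}
It is undecidable whether a quasi-equation with rational scalars holds in all modal Riesz spaces.
\end{thm}

\subsection{Some technical lemmas}
The lemmas of this section prepare the lower bound. A \emph{max-function} is the maximum of a non-empty finite set of linear forms with rational coefficients. Max-functions are subadditive and positively homogeneous. They are closed under sums, maxima and non-negative rational multiples. We write $e_1,\dots,e_5$ for the unit vectors of $\R^5$ and $\mathbf1$ for the all-ones vector.

\begin{defi}[Bellman map]
A map $\Psi:\R^5\to\R^5$ is a \emph{Bellman map} if each coordinate has the form $\Psi(v)_i=\max_{\mu\in M_i}\mu\cdot v$, where $M_i$ is a non-empty finite set of rational probability vectors.
\end{defi}

Bellman maps are closed under composition. They are monotone, map $[0,1]^5$ into itself, and satisfy $\Psi(v+t\mathbf1)=\Psi(v)+t\mathbf1$. Our first lemma states that three of them suffice to simulate a Turing machine (compare~\cite{BKNPS19}).

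\begin{lem}\label{lem:machine}
Let $L\subseteq\{1,2\}^*$ be decidable in time $2^{O(n)}$. There are Bellman maps $\Phi_0,\Phi_1,\Phi_2$ and a positive integer $c$ such that, for each word $w=w_1\cdots w_n$, the map
\[
\Psi_w=(\Phi_0)^{2^{c(n+1)}}\circ\Phi_{w_1}\circ\dots\circ\Phi_{w_n}
\]
satisfies $\Psi_w(e_4)_1\leq\Psi_w(e_4)_5$ if and only if $w\in L$.
\end{lem}
\begin{proof}
Choose a deterministic machine with a single two-way infinite tape that decides $L$ within $2^{c(n+1)}$ steps. Let its tape alphabet be $\{0,\dots,k-1\}$, with $0$ the blank. Name its states by integers, so that $0$ is initial, $-1$ is accepting and $1$ is rejecting. A halting configuration is regarded as its own successor.

\emph{Coding configurations.} For an infinite sequence $\alpha$ of tape symbols put $\langle\alpha\rangle=\sum_{i\geq1}\alpha_i(k+1)^{-i}$, which lies in $[0,1-1/k]$. If $\alpha$ begins with $a$, then $\langle\alpha\rangle$ lies in
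\[
J_a=\left[\frac a{k+1},\ \frac{a+1-1/k}{k+1}\right].
\]
These intervals are pairwise disjoint. Prefixing $a$ acts on codes by $t\mapsto(t+a)/(k+1)$, and removing an initial $a$ acts by the inverse map.

Code a configuration as $(q,\langle\alpha\rangle,\langle\beta\rangle)$. Here $q$ is the state, $\alpha$ is the tape strictly to the left of the head, read leftwards, and $\beta$ is the rest of the tape. For the codes in a box $R=\{q\}\times J_a\times J_b$, one step of the machine is given by a rational affine map $\lambda_R$. These boxes are finitely many, compact and pairwise disjoint. So, for a large enough integer $N$, the map with coordinates
\[
v\ \longmapsto\ \max_R\big(\lambda_R(v)_i-N\operatorname{dist}(v,R)\big)\qquad(i=1,2,3)
\]
agrees with $\lambda_R$ on each $R$. Here the distance to a box $\prod_j[l_j,r_j]$ is $\sum_j\max(l_j-v_j,\,0,\,v_j-r_j)$.

Multiply every additive constant in these expressions by a fourth coordinate $v_4$, which the map leaves unchanged. We obtain a map $f_0:\R^4\to\R^4$ that performs one step on the extended codes $(q,\langle\alpha\rangle,\langle\beta\rangle,1)$. For $a\in\{1,2\}$ let
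\[
f_a(v)=\big(v_1,\ v_2,\ (v_3+av_4)/(k+1),\ v_4\big).
\]
Then $f_{w_1}\circ\dots\circ f_{w_n}$ sends $(0,0,0,1)$ to the extended code of the initial configuration on $w$. After $2^{c(n+1)}$ further applications of $f_0$, the first coordinate is $-1$ if $w\in L$, and $1$ otherwise.

\emph{Removing subtraction.} Let $f$ be one of $f_0,f_1,f_2$. Its coordinates are built from rational linear forms by rational linear combinations and maxima. Each is therefore a difference of two max-functions, by induction using
\[
\max(g-h,\,g'-h')=\max(g+h',\,g'+h)-(h+h').
\]
Let $g_5$ be the sum of the four subtracted functions. Then $f(v)_i=g_i(v)-g_5(v)$ for $i\leq4$, where $g_1,\dots,g_5$ are max-functions. Define $\pi:\R^5\to\R^4$ by $\pi(v)_i=v_i-v_5$ and put
\[
\Phi(v)_i=\frac{g_i(\pi(v))+\kappa\,(v_1+\dots+v_5)}{5\kappa}\qquad(i=1,\dots,5).
\]
Since $\pi(\mathbf1)=0$, the coefficients of each linear form in $g_i\circ\pi$ sum to zero. Hence $\Phi$ is a Bellman map when the integer $\kappa$ is large. Moreover $\pi\circ\Phi=\frac1{5\kappa}f\circ\pi$.

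Let $\Phi_0,\Phi_1,\Phi_2$ arise in this way from $f_0,f_1,f_2$. The latter maps are positively homogeneous and $\pi(e_4)=(0,0,0,1)$. So $\pi(\Psi_w(e_4))$ is a positive multiple of the extended code of the final configuration. Its first coordinate is $\Psi_w(e_4)_1-\Psi_w(e_4)_5$.
\end{proof}

The relation $b=\Psi(a)$ is not convex in general. We replace it by two relations that are: ``$b$ is an upper bound for $\Psi(a)$'', and ``the linear form $p$ is a lower bound for $q\cdot\Psi$ on the unit cube''. The next definition measures how far they are from holding.

\begin{defi}[Defect]
Let $\Psi$ be a Bellman map. For $\ba=(a,p)$ and $\bb=(b,q)$ in $\R^5\times\R^5$ put
\[
\delta_\Psi(\ba,\bb)=\max\Big(0,\ \max_i\big(\Psi(a)_i-b_i\big)\Big)+\max_{v\in[0,1]^5}\big(p\cdot v-q\cdot\Psi(v)\big).
\]
\end{defi}

\begin{lem}\label{lem:defect}
Let $\Psi$ and $\Psi'$ be Bellman maps.
\begin{enumerate}
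\item $\delta_\Psi$ is a non-negative max-function on $\R^{20}$.
\item $\delta_\Psi(\ba',\bb')\leq\delta_\Psi(\ba,\bb)+\norm{\ba'-\ba}+\norm{\bb'-\bb}$.
\item $\delta_{\Psi'\circ\Psi}(\ba,\bc)\leq\delta_\Psi(\ba,\bb)+\delta_{\Psi'}(\bb,\bc)$.
\item For all $a\in\R^5$ and $q\in\R^5_{\geq0}$ there is $p\in\R^5_{\geq0}$ such that $p\cdot a=q\cdot\Psi(a)$ and $\delta_\Psi\big((a,p),(\Psi(a),q)\big)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first summand is a non-negative max-function. The cube is a finite union of rational polytopes on each of which $\Psi$ is linear. In the second summand it is therefore enough to let $v$ range over their finitely many vertices, so it is a max-function of $(p,q)$. Taking $v=0$ shows that it is non-negative.

(2) The first summand is at most $\norm a+\norm b$. The second is at most $\norm p+\norm q$, because $v$ and $\Psi(v)$ lie in the cube. So $\delta_\Psi(\ba,\bb)\leq\norm\ba+\norm\bb$, and the claim follows by subadditivity.

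(3) Write $\bc=(c,r)$. If $\Psi(a)\leq b+t\mathbf1$ and $\Psi'(b)\leq c+t'\mathbf1$, then $\Psi'(\Psi(a))\leq c+(t+t')\mathbf1$. This is the inequality for the first summands. For the second summands, write
\[
p\cdot v-r\cdot\Psi'(\Psi(v))=\big(p\cdot v-q\cdot\Psi(v)\big)+\big(q\cdot\Psi(v)-r\cdot\Psi'(\Psi(v))\big)
\]
and use that $\Psi(v)$ lies in the cube.

(4) Choose $\mu_i\in M_i$ with $\mu_i\cdot a=\Psi(a)_i$ and put $p=\sum_iq_i\mu_i$. Then $p\cdot v\leq q\cdot\Psi(v)$ for all $v$, with equality at $v=a$.
\end{proof}

Fix three disjoint tuples $\bx,\by,\bz$ of ten variables each. The terms in the next definition do not contain the constant $1$. Their values do not depend on weights, and in the trees that we build for them all weights are $0$.

\begin{defi}[Representation]
A scalar-free term $E$ in the variables $\bx,\by,\bz$, without the constant $1$, \emph{represents} the Bellman map $\Psi$ if the following hold.
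\begin{itemize}
\item[(R1)] $E(s)\geq\delta_\Psi(\bx(s),\by(s))$ at every node $s$ of every forest.
\item[(R2)] For all $a\in\R^5$ and $q\in\R^5_{\geq0}$ there are $p\in\R^5_{\geq0}$ with $p\cdot a=q\cdot\Psi(a)$ and a tree whose root $s$ satisfies
\[
\bx(s)=(a,p),\qquad\by(s)=(\Psi(a),q),\qquad E(s)=0.
\]
\end{itemize}
\end{defi}

Summing (R1) over the children of a node and using subadditivity, we obtain that at every node
\begin{equation}\label{eq:jensen}
\Diamond E\geq\delta_\Psi(\Diamond\bx,\Diamond\by).
\end{equation}

Let $\Phi$ be a Bellman map. By Lemma~\ref{lem:defect}(1), some positive integer multiple of $\delta_\Phi$ is a maximum of linear forms with integer coefficients. Writing integer multiples as repeated sums, we express it by a scalar-free term $D_\Phi(\bx,\by)$ without $1$ and $\Diamond$. This term is at least $\delta_\Phi$ and has the same zeros. By Lemma~\ref{lem:defect}(4) it represents $\Phi$. We use it only for the three fixed maps of Lemma~\ref{lem:machine}. Longer compositions are handled by the next two lemmas.

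\begin{lem}[Composition]\label{lem:compose}
If $E$ represents $\Psi$ and $\Phi$ is a Bellman map, then $\Psi\circ\Phi$ is represented by
\[
E'=\Diamond E+D_\Phi(\bx,\Diamond\bx)+\norm{\by-\Diamond\by}.
\]
\end{lem}
\begin{proof}
By~\eqref{eq:jensen} and Lemma~\ref{lem:defect}(2,3), at every node
\[
E'\geq\delta_\Psi(\Diamond\bx,\by)+\delta_\Phi(\bx,\Diamond\bx)\geq\delta_{\Psi\circ\Phi}(\bx,\by).
\]
This is (R1). Now let $a$ and $q\geq0$ be given. Property (R2) of $E$, applied to $\Phi(a)$ and $q$, gives a vector $p'\geq0$ and a tree. Lemma~\ref{lem:defect}(4) for $\Phi$, applied to $a$ and $p'$, gives $p\geq0$ with
\[
p\cdot a=p'\cdot\Phi(a)=q\cdot\Psi(\Phi(a)).
\]
Place a new root above the tree, with $\bx=(a,p)$, $\by=(\Psi(\Phi(a)),q)$ and $\bz=0$. All three summands of $E'$ vanish there.
\end{proof}

The point of the following lemma is that $E$ occurs only once in $E'$.

\begin{lem}[Squaring]\label{lem:square}
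If $E$ represents $\Psi$, then $\Psi\circ\Psi$ is represented by
\[
E'=\Diamond\big(\Diamond E+(U_1\sqcap U_2)\big)+\norm{\bx-\Diamond\bx}+\norm{\by-\Diamond\by}+\norm{\Diamond\bz},
\]
where
\begin{align*}
U_1&=\norm{\bx-\Diamond\bx}+\norm{\bz-\Diamond\by}+\norm\by,\\
U_2&=\norm{\bz+\Diamond\bx}+\norm{\by-\Diamond\by}+\norm\bx.
\end{align*}
\end{lem}
\begin{proof}
By~\eqref{eq:jensen} and Lemma~\ref{lem:defect}(2), at every node
\[
\Diamond E+U_1\geq\delta_\Psi(\bx,\bz)+\norm\by,\qquad\Diamond E+U_2\geq\delta_\Psi(-\bz,\by)+\norm\bx.
\]
Fix a node $s$. Put a child of $s$ in class $1$ if $U_1\leq U_2$ there, and in class $2$ otherwise. Let $\bx_i,\by_i,\bz_i$ be the sums of the values of $\bx,\by,\bz$ over class $i$. Subadditivity of $\delta_\Psi$ and of the norm gives
\begin{align*}
E'(s)\geq{}&\delta_\Psi(\bx_1,\bz_1)+\norm{\bx_2}+\norm{\bx(s)-\bx_1-\bx_2}\\
&+\delta_\Psi(-\bz_2,\by_2)+\norm{\by_1}+\norm{\by(s)-\by_1-\by_2}+\norm{\bz_1+\bz_2}.
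\end{align*}
By the triangle inequality and Lemma~\ref{lem:defect}(2), the first line on the right is at least $\delta_\Psi(\bx(s),\bz_1)$ and the second is at least $\delta_\Psi(\bz_1,\by(s))$. Lemma~\ref{lem:defect}(3) now gives (R1).

For (R2), let $a$ and $q\geq0$ be given, and put $b=\Psi(a)$ and $c=\Psi(b)$. Property (R2) of $E$, applied to $b$ and $q$, gives $p'\geq0$ and a tree $T_2$. Applied to $a$ and $p'$, it gives $p\geq0$ and a tree $T_1$. We have $p\cdot a=p'\cdot b=q\cdot c$. Put $\ba=(a,p)$, $\bb=(b,p')$ and $\bc=(c,q)$. Then $(\bx,\by)$ equals $(\ba,\bb)$ at the root of $T_1$ and $(\bb,\bc)$ at the root of $T_2$.

Place a new node $s_i$ above $T_i$, and a new root $s$ above $s_1$ and $s_2$, with the following values:
\[
\begin{array}{c|ccc}
&\bx&\by&\bz\\\hline
s_1&\ba&0&\bb\\
s_2&0&\bc&-\bb\\
s&\ba&\bc&0
\end{array}
\]
Both $\Diamond E$ and $U_i$ vanish at $s_i$, and $U_1,U_2$ are non-negative everywhere. So the first summand of $E'$ vanishes at $s$. The other three vanish because the last row of the table is the sum of the first two.
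\end{proof}

Our last lemma shows that variables can be simulated by closed terms.

\begin{lem}\label{lem:closed}
For each $k$ there are closed scalar-free terms $X_1,\dots,X_k$ with the following property. A term $B$ in the variables $x_1,\dots,x_k$, without the constant $1$, is valid if and only if $B[X_1/x_1,\dots,X_k/x_k]$ is valid.
\end{lem}
\begin{proof}
Let $m=2k+1$. For $1\leq j\leq2k$ and $1\leq i\leq k$ put
\[
H_j=\big(1-|m\,\Diamond1-j\,1|\big)\sqcup0,\qquad X_i=\Diamond H_{2i-1}-\Diamond H_{2i},
\]
with integer multiples written as repeated sums. Validity is preserved by substitution, which proves one direction.

Conversely, suppose that $B$ is negative at some node of a forest. Call the nodes of this forest \emph{old}. Give every old node $s$ new children $s_1,\dots,s_{2k}$ with
\[
u(s_{2i-1})=\max(x_i(s),0),\qquad u(s_{2i})=\max(-x_i(s),0).
\]
Give each $s_j$ a single child, which is a new leaf of weight $\frac jm u(s_j)$. Finally, working upwards, reset the weight of each old node to the sum of the weights of all its children. The result is a forest. At each of its nodes $t$ we have $m\,(\Diamond1)(t)=j'u(t)$, where $j'=m$ if $t$ is old, $j'=0$ if $t$ is a new leaf, and otherwise $j'$ is the index with $t=s_{j'}$. Therefore
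\[
H_j(t)=u(t)\max(1-|j'-j|,\,0).
\]
This is $u(t)$ at the nodes of the form $s_j$ and $0$ at all others. It follows that $X_i$ equals $x_i$ at old nodes and vanishes at new nodes.

Let $C$ be a subterm of $B$. As $C$ does not contain $1$, induction on $C$ shows that $C[X_1/x_1,\dots,X_k/x_k]$ vanishes at new nodes and takes the original value of $C$ at old nodes. The case $C=B$ completes the proof.
\end{proof}

\subsection{Upper bound -- Proof of Theorem~\ref{thm:upper}}
By~\eqref{eq:valid} and Lemma~\ref{lem:system}, $\Ax\nvdash A\geq0$ if and only if $\mathcal L(A)$ has a solution with $\sum_\sigma\xi_{\sigma,A}<0$. This system has $O(n)$ unknowns and constraints for each of at most $(d+1)2^\ell$ nodes, where $d\leq n$. Up to sign, its coefficients are $0$, $1$ and scalars of $A$. It can be written down, and by (L3) decided, in time polynomial in $2^\ell$ and $n$.\qed

\begin{rem}
The shape of $\mathcal L(A)$ does not depend on the values of the scalars. If these are treated as real parameters, as in~\cite{LM22}, then non-provability is expressed by an existential formula over the reals of size $2^{O(\ell)}n^{O(1)}$, linear in its quantified variables.
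\end{rem}

\subsection{Lower bound -- Proof of Theorem~\ref{thm:lower}}\label{subsec:lower}
Take $\Phi_0,\Phi_1,\Phi_2$ and $c$ from Lemma~\ref{lem:machine}, and let $w=w_1\cdots w_n$. Start from $D_{\Phi_0}(\bx,\by)$ and apply Lemma~\ref{lem:square} $c(n+1)$ times. Then apply Lemma~\ref{lem:compose} with $\Phi_{w_1},\dots,\Phi_{w_n}$ in turn. We obtain a term $E_w$ that represents $\Psi_w$. Each step uses the previous term once and adds a bounded number of symbols. So $E_w$ has length $O(n+1)$ and is computable in polynomial time.

Split $\bx=(\bx',\bx'')$ and $\by=(\by',\by'')$ into halves of five variables. With one more variable $h$, define
\[
B_w=E_w+\norm{\bx'-|h|e_4}+\norm{\by''-|h|e_1}+y'_5-x''_4 .
\]
Here $|h|e_i$ is the tuple with $|h|$ in position $i$ and $0$ elsewhere. Put $\gamma=\Psi_w(e_4)_5-\Psi_w(e_4)_1$. We claim that $B_w$ is valid if and only if $\gamma\geq0$.

Consider any node $s$, and write $\bx(s)=(a,p)$, $\by(s)=(b,q)$ and $\lambda=|h(s)|$. By (R1) and Lemma~\ref{lem:defect}(2),
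\[
B_w(s)\geq\delta_{\Psi_w}\big((\lambda e_4,p),(b,\lambda e_1)\big)+b_5-p_4 .
\]
Choosing $i=5$ and $v=e_4$ in the definition of the defect gives
\[
B_w(s)\geq\big(\lambda\Psi_w(e_4)_5-b_5\big)+\big(p_4-\lambda\Psi_w(e_4)_1\big)+b_5-p_4=\lambda\gamma .
\]
So $B_w$ is valid if $\gamma\geq0$.

Conversely, apply (R2) with $a=e_4$ and $q=e_1$, and give $h$ the value $1$ at the root $s$ of the resulting tree. The first three summands of $B_w$ vanish at $s$. Also $y'_5(s)=\Psi_w(e_4)_5$ and $x''_4(s)=p\cdot e_4=\Psi_w(e_4)_1$. So $B_w(s)=\gamma$, which proves the claim.

By Lemma~\ref{lem:machine}, $B_w$ is valid if and only if $w\in L$. It is scalar-free, does not contain $1$, and uses $31$ variables. Let $A_w$ be its instance under the substitution of Lemma~\ref{lem:closed} with $k=31$. This multiplies the length by at most a constant. By that lemma and~\eqref{eq:valid}, $\Ax\vdash A_w\geq0$ if and only if $w\in L$.\qed

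\subsection{The logic of ``probably'' -- Proof of Theorem~\ref{thm:probably}}
A \emph{sink} is a state that loops with probability $1$ and at which all variables are $0$. Any Markov chain becomes stochastic if its missing probability is sent to a new sink.

\emph{Membership.} Let $c_\varphi$ be the value of $\varphi$ at a sink. It is rational and computable in polynomial time. Translate formulas into terms by
\begin{gather*}
x^*=(x\sqcup0)\sqcap1,\qquad c^*=c\,1,\qquad(\neg\varphi)^*=1-\varphi^*,\\
(\varphi\oplus\psi)^*=(\varphi^*+\psi^*)\sqcap1,\qquad(\Pb\varphi)^*=\Diamond\varphi^*+c_\varphi(1-\Diamond1).
\end{gather*}
We claim that an instance is satisfiable if and only if, for some root $\sigma$, the system $\mathcal L(\varphi_1^*,\dots,\varphi_m^*)$ has a solution with $u_\sigma=1$ and $\xi_{\sigma,\varphi_i^*}\in I_i$ for all $i$. By (L3), this condition can be tested in exponential time.

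Suppose that a state $s$ of a stochastic chain satisfies the instance. In this chain $\varphi$ and $\varphi^*$ have the same interpretation. Form the tree of paths from $s$ with positive probability and at most $d$ transitions, where $d$ is the maximal modal depth of the $\varphi_i^*$. Give each path its probability as weight, and let the variable values at the path be those at its last state multiplied by this probability. By induction on an occurrence $C$ of level $j$, its value at a path with $j$ transitions is the probability of the path times the value of $C$ at the last state. The tree may be countably branching. However, terms are bounded on the chain and the weights at each depth sum to $1$. So all sums in the proof of Lemma~\ref{lem:system}(2) converge absolutely, and that proof gives the required solution.

Conversely, by Lemma~\ref{lem:system}(1) a solution gives a finite tree whose root $\sigma$ has weight $1$ and satisfies $\varphi_i^*(\sigma)\in I_i$. By induction on $\varphi$, we have $0\leq\varphi^*(t)\leq u(t)$ at every node $t$. Hence deleting the nodes of weight $0$ changes no value $\varphi^*(t)$ at the remaining nodes. Apply Lemma~\ref{lem:normalise}, truncate the variables to $[0,1]$, and send the missing probability to a sink. By induction, each formula $\varphi$ now has the value $\varphi^*(t)/u(t)$ at $t$. So $\sigma$ satisfies the instance.

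\emph{Hardness.} We use the abbreviations $\varphi\ominus\psi=\neg(\neg\varphi\oplus\psi)$, $\varphi\vee\psi=(\varphi\ominus\psi)\oplus\psi$ and $\varphi\wedge\psi=\neg(\neg\varphi\vee\neg\psi)$. They express truncated subtraction, maximum and minimum.

In the term $B_w$ of Section~\ref{subsec:lower}, replace each variable by the difference of two fresh ones. Call the result $A$, and let $k$ be its number of occurrences of variables. For each variable $x$ put
\[
\hat x=x\wedge\neg(x\oplus\dots\oplus x)\qquad(2k\text{ summands}).
\]
Then $0\leq\hat x\leq\frac1{2k+1}$, and $\hat x=x$ wherever $x\leq\frac1{2k+1}$. For each subterm $C$ of $A$ define formulas $o_C$ and $t_C$ by the following table:
\[
\begin{array}{c|c|c}
\text{subterm}&o&t\\\hline
0&0&0\\
x&\hat x&\hat x\oplus\hat x\\
-C&o_C&(o_C\oplus o_C)\ominus t_C\\
C+D&o_C\oplus o_D&t_C\oplus t_D\\
C\sqcup D&o_C\oplus o_D&(t_C\oplus o_D)\vee(t_D\oplus o_C)\\
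C\sqcap D&o_C\oplus o_D&(t_C\oplus o_D)\wedge(t_D\oplus o_C)\\
\Diamond C&\Pb o_C&\Pb t_C
\end{array}
\]
With $\vee$ and $\wedge$ counted as primitive, these formulas have polynomial size. The nesting depth of lattice connectives in $A$ is bounded independently of $w$, because $E$ never occurs below a lattice connective in Lemmas~\ref{lem:compose} and~\ref{lem:square}. So expanding $\vee$ and $\wedge$ costs only a constant factor.

On a stochastic chain, let $\hat C$ be the value of $C$ when each $x$ is interpreted by $\hat x$. Let $k_C$ be the number of occurrences of variables in $C$. Induction on $C$ gives
\[
|\hat C|\leq o_C\leq\frac{k_C}{2k+1},\qquad t_C=\hat C+o_C,
\]
since these bounds ensure that no $\oplus$ or $\ominus$ displayed in the table is truncated. Thus $\varphi=o_A\ominus t_A$ has the value $\max(-\hat A,0)$.

If $\varphi>0$ is satisfiable, then $B_w\geq0$ fails in a modal Riesz space, so $w\notin L$. If $w\notin L$, Theorem~\ref{thm:small} gives a finite chain in which $B_w$ takes a negative value. Splitting the variables into positive and negative parts makes $A$ negative under a non-negative interpretation. As $A$ does not contain $1$, it stays negative when we scale this interpretation into $[0,\frac1{2k+1}]$ and add a sink. So $\varphi>0$ is satisfiable. Since \EXP\ is closed under complement, hardness follows.\qed

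\subsection{Undecidability -- Proof of Theorem~\ref{thm:horn}}
We reduce from the emptiness problem for probabilistic automata, which is undecidable~\cite{Paz71,BC03}. An instance consists of rational row-stochastic $k\times k$ matrices $M_1,\dots,M_r$, a rational probability row vector $\alpha$, a column vector $\eta\in\{0,1\}^k$ and a rational $\theta$. It asks whether $\alpha M_w\eta>\theta$ for some word $w$, where $M_w=M_{w_1}\cdots M_{w_n}$. With $\beta=\theta\mathbf1-\eta$, this inequality becomes $\alpha M_w\beta<0$.

Take disjoint $k$-tuples of variables $\bx_1,\dots,\bx_r$ and one more variable $h$. Write $\bx$ for $\bx_1+\dots+\bx_r$. Consider the quasi-equation with premises
\begin{gather*}
\norm{\bx_i}\sqcap\norm{\bx_j}=0\quad(i\neq j),\qquad\Diamond\bx_i=M_i\bx\quad(1\leq i\leq r),\\
\alpha\bx\geq0,\qquad|h|\sqcap\norm{\bx-|h|\beta}=0
\end{gather*}
and conclusion $h=0$. We show that it holds in all modal Riesz spaces if and only if $\alpha M_w\beta<0$ for some $w$.

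For each row vector $\gamma$, the following two implications hold in $\R$, and hence in all Riesz spaces.
\begin{enumerate}
\item If $\norm{\bx_i}\sqcap\norm{\bx_j}=0$ for all $i\neq j$ and $\gamma\bx\geq0$, then $\gamma\bx_i\geq0$ for each $i$. Indeed, over $\R$ at most one $\bx_i$ is non-zero.
\item Suppose that $\gamma\beta<0$. If $\gamma\bx\geq0$ and $|h|\sqcap\norm{\bx-|h|\beta}=0$, then $h=0$. Indeed, over $\R$, $h\neq0$ would force $\gamma\bx=|h|\gamma\beta<0$.
\end{enumerate}
Assume the premises. If $\gamma\bx\geq0$, then (1) gives $\gamma M_i\bx=\Diamond(\gamma\bx_i)\geq0$. By induction, $\alpha M_w\bx\geq0$ for every word $w$. If $\alpha M_w\beta<0$ for some $w$, then (2) with $\gamma=\alpha M_w$ gives $h=0$.

Suppose instead that $\alpha M_w\beta\geq0$ for all $w$. The real functions on $\{1,\dots,r\}^*$ form a modal Riesz space with $1(w)=r^{-|w|}$ and $(\Diamond f)(w)=\sum_if(iw)$. Put $\bx_i(w)=M_w\beta$ if $w$ begins with $i$, or if $w$ is empty and $i=1$. Put $\bx_i(w)=0$ otherwise. Let $h$ be the indicator function of the empty word. Then $\bx(w)=M_w\beta$ and $(\Diamond\bx_i)(w)=M_iM_w\beta$. All premises hold, but $h\neq0$.\qed

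\subsection{An open problem on the non-expansive fragment}
The non-expansive logics of~\cite{GSW} have minimum, negation and shifts by constants, but no addition of arbitrary formulas. Our upper bound applies to the non-expansive logic of ``probably'', by translating minimum directly as $\sqcap$. Our lower bound does not, because it adds up defects.

\medskip\noindent\emph{Question.} Is satisfiability in the non-expansive logic of ``probably'' \EXP-hard?

\section{Conclusions}\label{sec:conclusions}
An inequality of modal Riesz spaces is provable exactly when one linear system of exponential size has no solution. This accounts both for rational T-elimination and for the exponential time decision procedure. The lower bound shows that no other method, in particular no proof search strategy for \hmr, can improve on this running time in the worst case except for the constant in the exponent. Since the exponent depends only on the number of lattice connectives, the procedure takes polynomial time on terms with logarithmically many of them, whatever their modal depth.

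\appendix
\section{The Hypersequent Calculus \hmr}\label{app:hmr}

These are the rules of~\cite{LM22}. The context $G$ may be empty, except in W. For $\vec r=(r_1,\dots,r_k)$, the notation $\vec r.A$ means $r_1.A,\dots,r_k.A$. The multiset $r.\Gamma$ is obtained by multiplying all weights of $\Gamma$ by $r>0$, and $\Diamond\Gamma$ by prefixing $\Diamond$ to all its terms.

\medskip\noindent\textbf{Axiom and structural rules:}
\begin{gather*}
\frac{}{\ \vdash\ }\ \text{INIT}\qquad
\frac{G}{G\sep\vdash\Gamma}\ \text{W}\qquad
\frac{G\sep\vdash\Gamma\sep\vdash\Gamma}{G\sep\vdash\Gamma}\ \text{C}\qquad
\frac{G\sep\vdash r.\Gamma}{G\sep\vdash\Gamma}\ \text{T}\\[2mm]
\frac{G\sep\vdash\Gamma_1,\Gamma_2}{G\sep\vdash\Gamma_1\sep\vdash\Gamma_2}\ \text{S}\qquad
\frac{G\sep\vdash\Gamma_1\qquad G\sep\vdash\Gamma_2}{G\sep\vdash\Gamma_1,\Gamma_2}\ \text{M}\\[2mm]
\frac{G\sep\vdash\Gamma}{G\sep\vdash\Gamma,\vec r.x,\vec s.\overline x}\ \text{ID},\ {\textstyle\sum\vec r=\sum\vec s}
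\end{gather*}

\noindent\textbf{Logical rules:}
\begin{gather*}
\frac{G\sep\vdash\Gamma}{G\sep\vdash\Gamma,\vec r.0}\ 0\qquad
\frac{G\sep\vdash\Gamma,\vec r.A,\vec r.B}{G\sep\vdash\Gamma,\vec r.(A+B)}\ {+}\qquad
\frac{G\sep\vdash\Gamma,(s\vec r).A}{G\sep\vdash\Gamma,\vec r.(sA)}\ {\times}\\[2mm]
\frac{G\sep\vdash\Gamma,\vec r.A\sep\vdash\Gamma,\vec r.B}{G\sep\vdash\Gamma,\vec r.(A\sqcup B)}\ {\sqcup}\qquad
\frac{G\sep\vdash\Gamma,\vec r.A\qquad G\sep\vdash\Gamma,\vec r.B}{G\sep\vdash\Gamma,\vec r.(A\sqcap B)}\ {\sqcap}\\[2mm]
\frac{G\sep\vdash\Gamma}{G\sep\vdash\Gamma,\vec r.1,\vec s.\overline1}\ 1,\ {\textstyle\sum\vec r\geq\sum\vec s}\qquad
\frac{\vdash\Gamma,\vec r.1,\vec s.\overline1}{\vdash\Diamond\Gamma,\vec r.1,\vec s.\overline1}\ \Diamond,\ {\textstyle\sum\vec r\geq\sum\vec s}
\end{gather*}

\noindent\textbf{CAN rule}, where $\overline A$ is the negation normal form of $-A$:
\[
\frac{G\sep\vdash\Gamma,\vec s.A,\vec r.\overline A}{G\sep\vdash\Gamma}\ \text{CAN},\ {\textstyle\sum\vec r=\sum\vec s}
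\]

\end{document}
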